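# Symplectic singularities and their normalized blow-ups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the isolated symplectic singularities of dimension at least 4 whose normalized blow-up has normal exceptional components and is, with its natural boundary, log canonical in codimension two. They are the closures of minimal nilpotent orbits and the isolated toric hyperkähler singularities. The blow-up is not assumed smooth, and the exceptional divisor is not assumed reduced. We also show that Druel's characterization of the singularity $\frac13(1,2,\ldots,1,2)$ holds in dimension 4 and requires only one reduced component.

## Introduction

Let $(V,o)$ be an *isolated symplectic singularity* of dimension $2n\ge4$. Thus $V$ is normal, $o$ is its only singular point, and $V-\{o\}$ carries a closed nondegenerate holomorphic 2-form $\varphi$. This form extends to every resolution (*see* [Be00], [Fl88]). Let $\pi:X\to V$ be the normalized blow-up of the maximal ideal $\mathfrak m$ of $o$, and let $E=\sum m_iE_i$ be the Cartier divisor defined by $\mathfrak m\mathcal O_X$.

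Beauville proved that if the projective tangent cone is smooth, then $V$ is the closure $\overline{\mathcal O}_{min}$ of the minimal nilpotent orbit of a simple Lie algebra (*see* [Be00]). Druel treated the case where $n\ge3$, $X$ is smooth, and $E$ is a reduced, reducible, simple normal crossing divisor. The only such singularity is the quotient $\mathbf C^{2n}/\mu_3$ of type $\frac13(1,2,\ldots,1,2)$ (*see* [Dr04]). Many other isolated symplectic singularities are now known (*see* [BBFJLS23], [Na23]). Among them are toric hyperkähler ones, and Berry showed that a family of these has reduced tangent cones (*see* [Ber25]).

We allow $X$ to be singular and $E$ to be nonreduced. Write $\operatorname{div}_X(\varphi^n)=\sum(a_i-1)E_i$ and put
$$\Delta=\sum(1+nm_i-a_i)E_i,\qquad\text{so that}\qquad K_X+\Delta\sim nE .$$
If $E$ is reduced, then $\Delta=E$ (Lemma 2.3). A variety is called *unibranch* if its normalization map is bijective.

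**Theorem 1.**— *Let $(V,o)$ be an isolated symplectic singularity of dimension $2n\ge4$. The following conditions are equivalent.*

1. *The $E_i$ are unibranch, and $(X,\Delta)$ is log canonical outside a closed subset of codimension at least 3 in $X$.*
2. *The $E_i$ are normal, and $(X,\Delta)$ is log canonical.*
3. *$(V,o)$ is analytically isomorphic to some $(\overline{\mathcal O}_{min},0)$ or to a toric hyperkähler singularity.*

To a toric hyperkähler singularity we attach in §1 a rational polytope $\Phi$, whose vertices index the $E_i$.

**Corollary.**— *The divisor $E$ is reduced, has normal components, and has normal crossings at its points of codimension one if and only if $(V,o)$ is some $(\overline{\mathcal O}_{min},0)$ or a toric hyperkähler singularity for which $\Phi$ is a lattice polytope.*

In each dimension $2n\ge4$, Theorem 1 covers infinitely many singularities, with arbitrarily many exceptional components. Nonreduced divisors also occur (*see* (1.3)). For smooth $X$ we obtain the following statement, which contains the theorems of Beauville and Druel.

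**Theorem 2.**— *Let $(V,o)$ be an isolated symplectic singularity of dimension $2n\ge4$. Suppose that $X$ is smooth, that $E_{red}$ has simple normal crossings, and that at least one $m_i$ equals 1. Then $(V,o)$ is analytically isomorphic to some $(\overline{\mathcal O}_{min},0)$ or to $(\mathbf C^{2n}/\mu_3,0)$.*

We do not classify the log canonical cases in which some $E_i$ is not unibranch. We do not know whether the assumption on the $m_i$ in Theorem 2 can be dropped.

The proof starts from the theorem, due to Namikawa–Odaka, Xu–Zhuang and Odaka, that $V$ is a hyperkähler cone (*see* (2.1)). Under condition 1, each component of the normalized tangent cone is log symplectic, and the difference of its two Euler fields has a regular Hamiltonian. For suitable components this Hamiltonian lifts to the centre of the symmetry algebra of $V$. It follows that the moment map is finite modulo a central torus. If this torus is nontrivial, smoothness of $V-\{o\}$ forces every highest root vector to factor, and this gives a Hamiltonian torus of dimension $n$.

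## 1. Examples and toric geometry

**(1.1)** Let $\Lambda$ be a lattice of rank $n$, $T=\Lambda\otimes\mathbf C^*$ and $\mathfrak t=\Lambda\otimes\mathbf C$. Let $b_1,\ldots,b_N\in\Lambda$ span $\mathfrak t$, and let $K$ be the kernel of the corresponding map $(\mathbf C^*)^N\to T$. It acts on $\mathbf C^{2N}$, with opposite weights on the coordinates $x_i$ and $y_i$. The *toric hyperkähler variety* $Y(b)$ is the Hamiltonian reduction at level 0 (*see* [BD00]).

The function $x_iy_i$ descends to $b_i\in\mathfrak t$. The ring $\mathbf C[Y(b)]$ is free over $\operatorname{Sym}\mathfrak t$ with basis
$$f_\chi=\prod_i x_i^{\max(\chi(b_i),0)}\,y_i^{\max(-\chi(b_i),0)}\qquad(\chi\in\Lambda^\vee),$$
and its multiplication is
$$f_\chi f_\psi=f_{\chi+\psi}\prod_i b_i^{\frac12(|\chi(b_i)|+|\psi(b_i)|-|(\chi+\psi)(b_i)|)}.\tag{1}$$
The variety $Y(b)$ is smooth away from its vertex when the following condition holds (*see* [BD00], [Na23]):

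(†) any $n$ of the $b_i$ are linearly independent, and any $n-1$ of them are part of a basis of $\Lambda$.

Consider the zonotope $Z=\sum[0,b_i]$ (*see* [AP15]) and its *Fine interior* (*see* [Ba20])
$$\Phi=\{u\in\Lambda\otimes\mathbf R\ :\ \chi(u)\ge1+\min\nolimits_Z\chi\ \text{ for all }\chi\in\Lambda^\vee-\{0\}\}.$$
The next statement is proved in (3.6).

**Proposition 1.2.**— *Suppose that the vertex is an isolated singular point of $Y(b)$. The components of $E$ correspond bijectively to the vertices of $\Phi$. The multiplicity of the component attached to $u$ is the least $m\ge1$ with $mu\in\Lambda$.*

**(1.3)** Let $\Lambda=\mathbf Z^n+\mathbf Z\cdot\frac1k(w_1,\ldots,w_n)$, with the $w_i$ prime to $k$, and let $(b_i)$ be the standard basis of $\mathbf Z^n$. Then $Y(b)=\mathbf C^{2n}/\mu_k$. Give $x_i$ the weight $u_i$ and $y_i$ the weight $1-u_i$. The point $u$ lies in $\Phi$ if and only if every nonconstant invariant monomial has weight at least 1.

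For $k=3$ and $w=(1,\ldots,1)$, $\Phi$ is the segment from $\frac13w$ to $\frac23w$. Its endpoints give the two divisors of [Dr04].

Let $n=2$ and $w=(1,q)$, where $k/q$ has Hirzebruch–Jung continued fraction $[3,\ldots,3]$ of length $l$. The convex hull of the nonzero lattice points of the first quadrant has $l$ vertices in the open unit square, hence in $\Phi$. Its compact edges lie on lines $\chi=1$ with $\chi\in\Lambda^\vee$ and $\min_Z\chi=0$. So these $l$ points are vertices of $\Phi$. For any $n$, the weights $(1,q,\ldots,q)$ give the same polygon, because the invariants $x_iy_j$ with $i,j\ge2$ force $u_2=\cdots=u_n$.

Let $k=11$, $w=(1,2,3)$ and $u=\frac1{22}(13,4,6)$. Then $2u\in\Lambda$ and $u\notin\Lambda$. Invariant monomials have weights in $\frac12\mathbf Z$, and no monomial has weight $\frac12$, so $u\in\Phi$. The invariants $x_2x_3^3$, $x_2^4x_3$ and $y_1^2x_2$ have weight 1, so $u$ is a vertex. Here $E$ has a double component.

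**Lemma 1.4.**— *Let $n\ge2$. The normalized blow-up $X$ is singular in the following two cases:*

1. *$N=n$ and $K=\mu_k$ acts with weights $(1,\ldots,1)$, where $k\ge4$;*
2. *$N=n+1$ and $K=\mathbf C^*$ acts with weights $(1,\ldots,1,k)$, where $k\ge2$.*

*Proof.*— Consider the chart of the blow-up on which $h=x_1y_2$ generates $\mathfrak m$. Its ring is generated by $h$, the ratios $x_i/x_1$ and $y_j/y_2$ for $i,j\le n$, and two more functions $U,W$. In the first case $U=x_1^k/h$ and $W=y_2^k/h$, and the chart is the hypersurface $UW=h^{k-2}$. In the second case $U=x_1^ky_{n+1}/h$ and $W=y_2^kx_{n+1}/h$, and the chart is
$$kUW=-h^{k-1}\sum_{i\le n}(x_i/x_1)(y_i/y_2).$$
Both hypersurfaces are normal and singular. ∎

## 2. Preliminaries

**(2.1)** An isolated singularity is algebraic (*see* [Ar69]). The form $\varphi$ can be taken algebraic too: it is exact (*see* [Ka06] and [XZ26], Appendix A), and a sufficiently close algebraic approximation of a primitive has nondegenerate differential. The divisor $\Delta$ does not depend on the choice of $\varphi$.

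We use the following theorem (*see* [Od26], Corollary 1.3, which completes [NO25] and [XZ26]). *Every symplectic singularity is analytically isomorphic to the vertex of a K-polystable affine cone, carrying a symplectic form of weight 2 and a hyperkähler cone metric on its smooth locus.*

In our case the link is a compact 3-Sasakian manifold, so the weights are integers. We may therefore assume that
$$V=\operatorname{Spec}R,\qquad R=\bigoplus_{k\ge0}R_k,\qquad R_0=\mathbf C,\qquad\deg\varphi=2 .$$
Let $\xi$ be the Euler field. Since $o$ is singular, $R_1=0$ by the Lichnerowicz–Obata theorem (*see* [GMSY07]). The group $\Gamma$ of graded automorphisms is reductive by Matsushima's theorem (*see* [ABHX20], applied to the K-polystable log Fano quotient of $V-\{o\}$).

Let $G$ be the identity component of the stabilizer of $\varphi$ in $\Gamma$. Its Lie algebra is $\mathfrak g=R_2$ with the Poisson bracket. *The group $G$ is reductive.* Indeed, closed 2-forms of degree 2 are exact, so each nondegenerate one has an open $\Gamma$-orbit in the space of such forms. The nondegenerate ones therefore make up a single orbit. This orbit is the complement of a hypersurface, hence affine, and Matsushima's criterion applies.

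Hamiltonian vector fields preserve the singular locus, so $\mathfrak m$ is a Poisson ideal. Since $V-\{o\}$ is connected and symplectic, $\{o\}$ is the only proper Poisson subvariety of $V$.

**(2.2)** In the rest of §2, unless $G$ is mentioned, we use only that $R$ is positively graded with $\deg\varphi=2$.

Put $v_i=\operatorname{ord}_{E_i}/m_i$ and $\nu=\min_iv_i$. The integral closure of $\mathfrak m^k$ is $\{\nu\ge k\}$. Hence a valuation $v$ with $v(\mathfrak m)\ge1$ satisfies $v\ge\nu$ on $R$.

Let $d$ be a common multiple of the $m_i$, and let $\mathcal V$ be the normalization of $\operatorname{Spec}R[s,\mathfrak ms^{-d}]$. The fibre $s=0$ is
$$C=\operatorname{Spec}S,\qquad S=\bigoplus_{q\in\frac1d\mathbf N}\{\nu\ge q\}/\{\nu>q\}.$$
The ring $S$ is reduced and finite over $\operatorname{Sym}(\mathfrak m/\mathfrak m^2)$. It is bigraded by the degree and by the *order* $\nu$. The components of $C$ are the $C_i=\operatorname{Spec}S_i$, where $S_i$ is the image of $S$ in $\operatorname{gr}_{v_i}R$.

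The bracket $s^d\{\ ,\ \}$ preserves $R[s,\mathfrak ms^{-d}]$, hence also its normalization (*see* [Ka09]). It induces Poisson structures on $C$, on the $C_i$, and on their normalizations $\widetilde C_i$.

Let $\mathcal V^\circ\subset\mathcal V$ be the complement of the common zeros of $\mathfrak ms^{-d}$. It contains $C$ minus its vertex. The natural map $\mathcal V^\circ\to X$ is a finite cover $s^d=t$ of the $\mathbf C^*$-bundle associated with $\mathcal O_X(-E)$, on which $t$ is an equation of the pull-back of $E$. On this bundle, the divisor of $t^{-n}\varphi^n\wedge dt/t$ is the pull-back of $-\Delta$. Put
$$\sigma=s^{-nd}\varphi^n\wedge ds/s .$$
Then $(\mathcal V^\circ,-\operatorname{div}\sigma)$ is the crepant pull-back of $(X,\Delta)$. The ramification index along $C_i$ is $d/m_i$.

The next lemma extends the computation of discrepancies in [Be00] and [Dr04].

**Lemma 2.3.**— *The pull-back of $\varphi$ to $E_i$ vanishes, and $n\le a_i\le nm_i$. Moreover $a_i=nm_i$ if and only if the Poisson structure of $C_i$ is generically nondegenerate.*

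*Proof.*— On an equivariant log resolution, the pull-back of $\varphi$ to the strict transform of $E_i$ is a holomorphic form on a projective manifold. It is therefore $\mathbf C^*$-invariant. As it has degree 2, it is zero. So $\varphi$ lies in $\Omega^2(\log E_i)(-E_i)$ at the generic point of $E_i$, and $a_i\ge n$.

The map $s:\mathcal V\to\mathbf A^1$ is smooth at the generic point of $C_i$. By (2.2), the relative volume form $s^{-nd}\varphi^n$ has order $d(a_i/m_i-n)$ there. Up to a constant, its inverse is the $n$-th power of the relative Poisson bivector, which is regular. The remaining assertions follow. ∎

**(2.4)** Let $H$ be a connected reductive group, and identify $\mathfrak h^*$ with $\mathfrak h$ by an invariant form. Let $M\subset\mathfrak h^*$ be an irreducible closed $H$-stable subvariety. Up to conjugacy, there are finitely many pairs consisting of a Levi subalgebra $\mathfrak l$ and a nilpotent element $x\in\mathfrak l$. By Jordan decomposition, there are such a pair and an irreducible closed subset $\mathfrak c$ of the centre of $\mathfrak l$, whose general element has centralizer $\mathfrak l$, such that
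$$M=\overline{H\cdot(\mathfrak c+x)} .$$
General orbits in $M$ have codimension $\dim\mathfrak c$. We write $\beta$ for their Kirillov–Kostant form.

The following is a version in families of an argument of Panyushev (*see* [Pa91]).

**Lemma 2.5.**— *Suppose that general orbits in $M$ have dimension $2p$ and codimension $r$. Let $z_1,\ldots,z_r$ be invariant regular functions on $M$. Then the rational top form $\Omega=\beta^p\wedge dz_1\wedge\cdots\wedge dz_r$ is regular on every resolution of $M$.*

*Proof.*— Grade $\mathfrak l$ by a Jacobson–Morozov triple for $x$. Let $\mathfrak n$ be the nilradical of a parabolic subalgebra with Levi factor $\mathfrak l$. Put $\mathfrak q=\mathfrak l_{\ge0}+\mathfrak n$ and $\mathfrak u=\mathfrak l_{\ge2}+\mathfrak n$. The parabolic subgroup $Q$ with Lie algebra $\mathfrak q$ preserves $c+\mathfrak u$ for all $c\in\mathfrak c$. For general $c$, the orbit $Q\cdot(c+x)$ is dense in $c+\mathfrak u$. If $\widetilde{\mathfrak c}$ is a resolution of $\mathfrak c$, then
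$$\widetilde M=H\times_Q(\widetilde{\mathfrak c}\times\mathfrak u)\longrightarrow M$$
is a proper, surjective, generically finite map from a smooth variety.

On $H\times\widetilde{\mathfrak c}\times\mathfrak u$, take the differential of $\langle c+u,h^{-1}dh\rangle$ relative to $\widetilde{\mathfrak c}$. Its value on $(y,w),(y',w')\in\mathfrak h\oplus\mathfrak u$ is
$$\langle w,y'\rangle-\langle w',y\rangle-\langle c+u,[y,y']\rangle .$$
Since $\mathfrak u\perp\mathfrak q$, it descends to a regular relative 2-form on $\widetilde M$, equal to $\pm\beta$ on general orbits. The $z_j$ are functions of $c$. So $\Omega$ is regular on $\widetilde M$.

Every prime divisor over $M$ is dominated by one over $\widetilde M$. In passing to the latter, $1+\operatorname{ord}\Omega$ is multiplied by the ramification index. Hence this number is positive for every prime divisor over $M$. ∎

**Proposition 2.6.**— *Let a connected reductive group $H$ act faithfully on $V$, preserving $\varphi$ and the grading. Let $A$ be its connected centre, $r=\dim A$, and $M$ the closure of the image of the moment map $\mu:V\to\mathfrak h^*$. Assume that*
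$$\dim M=2n-r.\tag{$*$}$$
*Then general orbits in $M$ have dimension $2n-2r$, the pair $(X,\Delta)$ is log canonical, and the $E_i$ are normal. There are rational cocharacters $\eta_i$ of $A$ such that*
$$v_i(f)=\tfrac12\deg f+\chi(\eta_i)\tag{2}$$
*for every nonzero homogeneous $f$ of $A$-weight $\chi$.*

*Proof.*— At a general point $v$, the space $\ker d\mu=(\mathfrak h\cdot v)^\perp$ has dimension $r$ and contains $\mathfrak a\cdot v$. So it equals $\mathfrak a\cdot v$. This gives the dimension of the orbits. It also shows that the level sets of a basis $z_1,\ldots,z_r$ of $\mathfrak a$ have tangent space $\mathfrak h\cdot v$, on which $\varphi$ is the pull-back of $\beta$.

Choose rational $A$-eigenfunctions $t_1,\ldots,t_r$ with independent weights. Contracting with the vector fields of $A$, we find
$$\varphi^n=c\,\mu^*\Omega\wedge d\log t_1\wedge\cdots\wedge d\log t_r,\qquad c\in\mathbf C^*,$$
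with $\Omega$ as in Lemma 2.5.

Let $D$ be a prime divisor on a resolution of $V$. Choose $\ell\in\mathfrak h\subset R_2$ of minimal order along $D$, and put $M_1=M\cap\{\ell=1\}$. The form $\Omega$ has weight $n$ under homotheties. Thus $\Omega=\ell^n\,d\log\ell\wedge\Omega_1$, where $\Omega_1$ is a regular top form on a resolution $\widetilde M_1$ of $M_1$.

By the choice of $\ell$, the rational map $\mu/\ell$ to $\widetilde M_1$ is defined at the generic point of $D$. Therefore
$$1+\operatorname{ord}_D\varphi^n\ \ge\ n\operatorname{ord}_D\ell\ \ge\ n\operatorname{ord}_D\mathfrak m .$$
This says that $(X,\Delta)$ is log canonical. If $D$ does not dominate $M_1$, the first inequality is strict. Indeed $\Omega_1$ then restricts to zero on $D$, so its pull-back lies in $\Omega^\bullet(\log D)(-D)$.

For $D=E_i$, Lemma 2.3 forces equality throughout. So $v_i(\ell)=1$ and $v_i$ is trivial on $\mathbf C(M_1)$. By $(*)$, the field $\mathbf C(V)^{A\times\mathbf C^*}$ is algebraic over $\mathbf C(M_1)$, so $v_i$ is trivial on it as well. The value of $v_i$ on an eigenfunction of $A\times\mathbf C^*$ thus depends only on its weight, and (2) follows.

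As $v_i$ is invariant under this torus, it is the valuation defined by the grading (2). Writing $R_\chi$ for the $A$-weight spaces, we get
$$S_i\simeq\bigoplus_{\chi\in\sigma_i}R_\chi,\qquad\sigma_i=\{\chi:\chi(\eta_i)\le\chi(\eta_j)\text{ for all }j\}.\tag{3}$$
This ring is normal, because $R$ is normal and $\sigma_i$ is a convex cone. Hence $E_i=\operatorname{Proj}S_i$, taken with respect to the order, is normal. ∎

## 3. Proof of the theorems

We use the cone structure of (2.1). The letters $A$, $r$, $\mu$, $M$ and condition $(*)$ now refer to $H=G$. We write $\mathbf C[\mathfrak g]$ for the subalgebra of $R$ generated by $\mathfrak g$; it is the ring of functions on $M$. Since $\mu$ is $A$-invariant, we always have $\dim M\le2n-r$.

As $R_1=0$, every nonzero homogeneous $f\in R$ satisfies $\deg f\ge2\nu(f)$. Put
$$P=\bigoplus_{k\ge0}\{f\in R_{2k}:\nu(f)\ge k\}.$$
The part of degree $2j$ of $\mathfrak m^j$ is $\mathfrak g^j$. Homogeneous equations of integral dependence then show that $P$ is the integral closure of $\mathbf C[\mathfrak g]$ in $\bigoplus R_{2k}$. In particular $P$ is a normal domain of dimension $\dim M$, and $P\subset R^A$.

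**Proposition 3.1.**— *Condition 1 of Theorem 1 implies $(*)$.*

*Proof.*— By Lemma 2.3 the coefficients of $\Delta$ are at least 1. So they equal 1, and $a_i=nm_i$. Each $C_i$ therefore carries a rational symplectic form $\varphi_i$, and $\varphi_i^n$ is, up to sign, the residue of $\sigma$.

By (2.2), the pair $(\mathcal V^\circ,C)$ is log canonical in codimension two (*see* [KM98], Proposition 5.20). By adjunction, $\varphi_i^n$ has at most simple poles on $\widetilde C_i$. The same holds for $\varphi_i$, since it is the inverse of a regular bivector. Being closed, $\varphi_i$ has logarithmic poles in codimension one.

Let $\varepsilon$ be the Euler field of the grading by order. The fields $\varepsilon$ and $\xi$ are tangent to the polar divisors of $\varphi_i$. Hence
$$z_i=\varphi_i(\varepsilon,\xi)$$
is regular on $\widetilde C_i$. It is $G$-invariant, of order 1 and degree 2. Since $L_\varepsilon\varphi_i=\varphi_i$ and $L_\xi\varphi_i=2\varphi_i$, Cartan's formula gives $dz_i=\iota_{2\varepsilon-\xi}\varphi_i$. So, for bihomogeneous $f$,
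$$\{z_i,f\}=\pm(2\nu(f)-\deg f)f.\tag{4}$$

Let $S'\subset S$ and $S'_i\subset S_i$ be the subrings of integral order. Then $S'=P\oplus J$, where $J$ is the ideal spanned by the bihomogeneous elements with $\deg>2\nu$. Call $i$ *principal* if $P\to S_i'$ is injective. We claim that
$$(S_i')^A=P\quad\text{if $i$ is principal.}\tag{5}$$

Away from its vertex, $\operatorname{Spec}S_i'$ is a $\mathbf C^*$-bundle over $E_i$, so its normalization map is bijective. The inequality $\deg\ge2\nu$ persists in the normalization of $S'_i$. Let $\widetilde P$ be the part where equality holds; it is both a subring and a quotient. The finite surjection $\operatorname{Spec}\widetilde P\to\operatorname{Spec}P$ is then a restriction of the normalization map. So it is injective, hence birational. As $P$ is normal, $\widetilde P=P$.

Thus $z_i\in\mathfrak g$, and $z_i\in\mathfrak a$ by $G$-invariance. By (4), every bihomogeneous $A$-invariant element of $S'_i$ satisfies $\deg=2\nu$. This proves (5).

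The scheme $\operatorname{Spec}S^A$ is a principal divisor in the irreducible variety $\mathcal V/\!/A$. So it is equidimensional of dimension $\dim R^A$, and so is its finite quotient $\operatorname{Spec}S'^A$. The prime ideal $J^A$ contains a minimal prime of $S'^A$, which is the kernel of $S'^A\to(S_i')^A$ for some $i$. This index is principal, since $J\cap P=0$. Now (5) gives
$$\dim R^A=\dim P=\dim M .$$

It remains to show that $\dim R^A=2n-r$. Suppose that a nonzero cocharacter of $A$ has only nonnegative weights on $R$. The elements of positive weight then span a nonzero prime Poisson ideal. It does not contain $\mathfrak a$, so it differs from $\mathfrak m$, contradicting (2.1). Hence every weight of $A$ on $R$ has a negative multiple which is also a weight. It follows that $\mathbf C(V)^A$ is the fraction field of $R^A$, and $\dim R^A=2n-r$. ∎

If $(*)$ holds, then (2) shows that the square of any homogeneous element of $R^A$ lies in $P$. Thus *$R^A$ is finite over $\mathbf C[\mathfrak g]$*, and $\mu(V)=M$.

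**Lemma 3.2.**— *Assume $(*)$ and $r\ge1$. Let $e$ be a highest root vector of a simple ideal of $\mathfrak g$. Then $eR$ is not a prime ideal.*

*Proof.*— Let $h$ be the corresponding coroot. In this proof, an *eigenfunction* is a common eigenvector of the grading, of $h$ and of $A$. For an eigenfunction $f$, put
$$\kappa(f)=\deg f-\operatorname{wt}_h(f).$$
We have $\kappa(e)=0$. Since the root is highest, $e$ can be completed to a basis of $\mathfrak g$ by eigenfunctions with $\kappa\ge1$.

Take a point of $M$ where $e=1$, and pass to its limit under the one-parameter group with weights $\kappa$. This gives a point of $M$ where $e=1$ and all the other basis elements vanish. Choose above it a point $p\in V$ with closed $A$-orbit. Since $p\ne o$, it is a smooth point. As $R^A$ is integral over $\mathbf C[\mathfrak g]$, an $A$-invariant eigenfunction which does not vanish at $p$ has $\kappa=0$.

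We claim that there are eigenfunctions $f,f'\in R$, with opposite nonzero $A$-weights, such that $\kappa(ff')\le2$.

Suppose first that $A$ does not fix $p$. Then $A\cdot p$ is a closed torus orbit of positive dimension. So there are eigenfunctions $f,f'$ of opposite nonzero weights which do not vanish at $p$, and $\kappa(ff')=0$.

Suppose next that $A$ fixes $p$. It acts nontrivially on $T_pV$, so there is an eigenfunction $f$ of nonzero weight with $df(p)\neq0$. By nondegeneracy of $\varphi$, there is an eigenfunction $f'$ with $\{f,f'\}(p)\ne0$. This bracket is $A$-invariant and has $\kappa=0$. Hence the weights are opposite and $\kappa(ff')=2$. This proves the claim.

Assume now that $eR$ is prime. Dividing by $e$ changes neither $\kappa$ nor the $A$-weight, so we may assume that $f,f'\notin eR$. Then $ff'$ is a nonzero element of the domain $R/eR$, integral over the image of $\mathbf C[\mathfrak g]$. It satisfies a homogeneous integral equation with nonzero constant term. So some power of $ff'$ has the same $\deg$ and $\kappa$ as a monomial in the basis elements other than $e$. All of these satisfy $\deg\le2\kappa$. Therefore
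$$\deg(ff')\le2\kappa(ff')\le4 .$$
But $A$ acts trivially on $R_0\oplus R_1\oplus R_2=\mathbf C\oplus\mathfrak g$, so $f$ and $f'$ both have degree at least 3. This is a contradiction. ∎

**Lemma 3.3.**— *Assume $(*)$ and $r\ge1$. Then $G$ has rank $n$.*

*Proof.*— Let $\mathfrak g'$ be a simple ideal of $\mathfrak g$, with simply connected group $G'$, highest root $\theta$ and highest root vector $e$. By Lemma 3.2, $\operatorname{div}e=D_1+D_2$ with $D_1,D_2$ effective and nonzero.

On the smooth variety $U=V-\{o\}$, the line bundles $\mathcal O(D_j)$ admit $\mathbf C^*\times G'$-linearizations. The $D_j$ are stable under $\mathbf C^*$ and under a Borel subgroup of $G'$, and the units on $U$ are constant. So the canonical section of $\mathcal O(D_j)$ is a homogeneous highest weight vector. Let $\lambda_j$ be its weight and $W_j$ the simple $G'$-module it generates. We have $\lambda_1+\lambda_2=\theta$.

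Neither $\lambda_j$ is zero. Otherwise $D_j$ is $G'$-stable, and all of $\mathfrak g'$ vanishes on it. The Hamiltonian fields of $\mathfrak g'$ then span at most a line at a general point of $D_j$. A semisimple group has no one-dimensional orbit in an affine variety, so $G'$ fixes $D_j$ pointwise. This is impossible, because the fixed locus in $U$ is a proper symplectic submanifold.

Outside types A and C, the highest root is a fundamental weight. So there are two possibilities:

- $\mathfrak g'=\mathfrak{sl}_m$, and $W_1,W_2$ are the standard module and its dual;
- $\mathfrak g'=\mathfrak{sp}_{2m}$ with $m\ge2$, and both $W_j$ are the standard module.

The multiplication $W_1\otimes W_2\to R$ takes values in the same degree as $e$, that is, in $\mathfrak g$. Its image contains $\mathfrak g'$. Evaluation at a point of $U$ gives a decomposable tensor $x\otimes y\in W_1^*\otimes W_2^*$.

In the first case, the $\mathfrak g'$-component of $\mu$ is the traceless part of a matrix of rank at most 1. Its orbit has dimension at most $2(m-1)$.

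In the second case, the nontrivial summand of $\bigwedge^2\mathbf C^{2m}$ does not occur in $\mathfrak g$. So $x\wedge y$ is a multiple of the invariant bivector, and it vanishes because that bivector has rank $2m>2$. The $\mathfrak g'$-component of $\mu$ is then a symmetric tensor of rank at most 1. Its orbit has dimension at most $2m$.

In both cases the bound is $2\operatorname{rk}\mathfrak g'$. Summing over the simple ideals and using Proposition 2.6, we get $2n-2r\le2(\operatorname{rk}G-r)$. So $\operatorname{rk}G\ge n$. The reverse inequality holds because a maximal torus acts faithfully with isotropic orbits. ∎

The next proposition is an algebraic form of a theorem of Bielawski (*see* [Bi99]). Namikawa treats the analogous question for cones with a symplectic resolution (*see* [Na24]). We include a proof.

**Proposition 3.4.**— *If a maximal torus $T$ of $G$ has dimension $n$, then $V$ is $T$-equivariantly isomorphic to some $Y(b)$ satisfying* (†).

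*Proof.*— Let $p\ne o$ have closed $T$-orbit, and let $k$ be the dimension of its stabilizer $T_p$. This group acts faithfully on the symplectic slice $(\mathfrak t\cdot p)^\perp/\mathfrak t\cdot p$, of dimension $2k$. So it is a maximal torus of $Sp_{2k}$.

By Luna's slice theorem (*see* [Lu73]), étale locally over $V/\!/T$, the variety $V$ is
$$(\mathbf C^*)^{n-k}\times\mathbf C^{n-k}\times\mathbf C^{2k}$$
with the standard action. The quotient has as coordinates those of $\mathbf C^{n-k}$ and the $k$ products $x_jy_j$. The moment map of $T$ has rank $n-k$ at $p$, and the Hessian of its $\mathfrak t_p$-component on the slice is given by the $x_jy_j$.

Hence $V/\!/T\to\mathfrak t^*$ is étale away from the vertex. It is graded with discrete zero fibre, so it is finite. As $\mathfrak t^*-\{0\}$ is simply connected, $R^T=\operatorname{Sym}\mathfrak t$.

Let $b_1,\ldots,b_N$ be the primitive cocharacters, up to sign, that occur as coordinate cocharacters of the groups $T_p$. Each fixes a closed cone of codimension two, on which its Hamiltonian vanishes. The image of this cone in $\mathfrak t^*$ is the hyperplane $b_i=0$. By the local model, the $b_i$ vanishing at a nonzero point of $\mathfrak t^*$ are part of a basis of the cocharacter lattice. This is (†).

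No divisor of $V$ has image of codimension at least 2 in $\mathfrak t^*$. Otherwise the moment map would have rank less than $n$ along it, and a nontrivial subtorus would fix a divisor in a symplectic manifold. Each weight space $R_\chi$ is therefore a reflexive module of rank one over $\operatorname{Sym}\mathfrak t$, hence free. Let $f_\chi$ be a generator.

The function $f_\chi$ is invertible over the complement of the hyperplanes. Over a general point of $b_i=0$, it is a unit times $x^{\chi(b_i)}$ or $y^{-\chi(b_i)}$, according to the sign of $\chi(b_i)$, and $b_i$ is a unit times $xy$. So (1) holds up to nonzero constants. These constants form a symmetric 2-cocycle on a free abelian group, and they disappear after rescaling the $f_\chi$. Finally, the $b_i$ span $\mathfrak t$, since $R$ has no nonconstant units. ∎

**Lemma 3.5.**— *Assume $(*)$ and $r=0$. Then $V\simeq\overline{\mathcal O}_{min}$.*

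*Proof.*— We argue as in [Be00]. The map $\mu:V\to M$ is finite and surjective. The inverse image of a closed $G$-stable subset of $M$ is a Poisson subvariety. By (2.1), $M-\{0\}$ is therefore a single orbit. It is stable under homotheties and spans $\mathfrak g^*$. So $\mathfrak g$ is simple and the orbit is $\mathcal O_{min}$.

The cover $V-\{o\}\to\mathcal O_{min}$ is equivariant, hence étale. The minimal orbit is simply connected unless $\mathfrak g=\mathfrak{sp}_{2n}$ (*see* [CM93]). In that case its only nontrivial connected cover would give $V=\mathbf C^{2n}$, which is smooth. Since $\overline{\mathcal O}_{min}$ is normal, $\mu$ is an isomorphism onto it. ∎

**(3.6)** *Proof of Theorem 1, Proposition 1.2 and the Corollary.*— Clearly condition 2 implies condition 1. Condition 1 implies condition 3 by 3.1, 3.3, 3.4 and 3.5.

For $3\Rightarrow2$, apply Proposition 2.6. For $\overline{\mathcal O}_{min}$, take $H$ to be the adjoint group. For $Y(b)$, take $H=T$ and the grading $\deg x_i=\deg y_i=1$. This proves Theorem 1.

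Let $V=Y(b)$ and $u\in\Lambda\otimes\mathbf R$. Giving $\mathfrak t$ the weight 1 and $f_\chi$ the weight $\chi(u)-\min_Z\chi$ defines a grading, hence a valuation $v_u$. We have $v_u(\mathfrak m)\ge1$ if and only if $u\in\Phi$.

By (2), $v_i=v_{u_i}$ with $u_i=\eta_i+\frac12\sum b_j$. So $u_i\in\Phi$. Conversely, if $u\in\Phi$ then $v_u\ge\nu$, so $\chi(u)\ge\min_i\chi(u_i)$ for all $\chi$. Hence $\Phi$ is the convex hull of the $u_i$.

Each $u_i$ is a vertex, because $\dim S_i=2n$ forces the cone $\sigma_i$ of (3) to have nonempty interior. The value group of $v_i$ is $\frac1{m_i}\mathbf Z$, and it is generated by 1 and the $\chi(u_i)$. This proves Proposition 1.2.

If $E$ is reduced, then $\Delta=E$. A reduced Cartier divisor on a normal surface gives a log canonical pair if and only if it is smooth or nodal (*see* [KM98], §4.1). The Corollary now follows from Theorem 1 and Proposition 1.2. ∎

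**(3.7)** *Proof of Theorem 2.*— We first show that $\mathfrak g\neq0$; compare [Na18]. Suppose that $m_1=1$. By Lemma 2.3, $C_1$ is generically symplectic. Its image in the dual of the Lie algebra $\mathfrak m/\mathfrak m^2$ is therefore a cone of dimension $2n$ with a dense coadjoint orbit. If $\mathfrak g=0$, the bracket raises degrees and this Lie algebra is nilpotent. Its coadjoint orbits are then closed, so the dense orbit contains 0, which is absurd.

By [BB73], there is a component $F$ of the fixed locus of $\mathbf C^*$ on $X$ whose attracting set $X^+$ is open and dense. Over a dense open subset $F^\circ\subset F$, it is $F^\circ\times\mathbf C^c$, with fibre coordinates $u_1,\ldots,u_c$ of positive integral degrees $w_1,\ldots,w_c$. We write $y$ for the projection to $F^\circ$.

After shrinking $F^\circ$, the components of $E$ meeting this set all contain $F$, and their equations can be taken among the $u_j$. We renumber so that $E_j=\{u_j=0\}$ for these components. We may also assume that $\mathfrak m\mathcal O_X$ is generated there by one homogeneous $f\in\mathfrak m$. Since $f$ divides the elements of $\mathfrak g\ne0$, it has degree 2.

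The ratios $\ell/f$, for $\ell\in\mathfrak g$, depend only on $y$. The ratios $f'/f$ with $\deg f'>2$ vanish on $F^\circ$. As $E$ is finite over the projective tangent cone, the former ratios define a generically finite map on $F^\circ$. So $\mu$ is the composite of $(y,f)$ and a generically finite map, and
$$\dim M=2n-c+1 .$$
Let $\sum'$ denote the sum over the components of $E$ containing $F$, and $\sum''$ the sum over the remaining coordinates. The degrees of $f$ and of $\varphi^n$ give
$$\textstyle\sum' m_jw_j=2,\qquad\sum' a_jw_j+\sum''w_j=2n.\tag{6}$$

If $c=1$, then $\dim M=2n$ and $r=0$, and Lemma 3.5 applies. Assume from now on that $c\ge2$. The form $\alpha=\frac12\iota_\xi\varphi$ is regular on $X$, $G$-invariant and of degree 2, with $d\alpha=\varphi$. By Lemma 2.3 it restricts to zero on each $E_j$.

*Every component containing $F$ is reduced.* Otherwise, by (6), there is only one such component, with $m_1=2$ and $w_1=1$. Then $\alpha=\lambda\,du_1+u_1\gamma$, where $\gamma$ is a regular 1-form of degree 1. Let $L\simeq\mathbf C^{c-1}$ be a general fibre of $(y,u_1)$. The restriction of $\alpha$ to $L$ has constant coefficients, so $L$ is isotropic.

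Now $L$ is a connected component of a fibre of $\mu$ on $X^+-E$. At each $v\in L$ we have $T_vL=\ker d\mu=(\mathfrak g\cdot v)^\perp$, and this space lies in $\mathfrak g\cdot v$ by isotropy. So general orbits in $M$ have codimension $c-1$.

Let $Z_0$ be the connected centre of the centralizer in $G$ of the semisimple part of $\mu(L)$. This torus preserves $L$. By (2.4), $T_{\mu(L)}M$ contains a subspace of $\operatorname{Lie}Z_0$ of dimension $c-1$. The stabilizer in $\mathfrak g$ of any $v\in L$ is the orthogonal of $T_{\mu(L)}M$, and the invariant form is nondegenerate on $\operatorname{Lie}Z_0$. Hence all $Z_0$-orbits in $L$ are open. But a torus cannot act transitively on an affine space of positive dimension. This proves the assertion.

By Lemma 2.3 and (6), we now have $c=2$, $w_1=w_2=1$ and $F\subset E_1\cap E_2$. Therefore
$$\alpha=z_1\,d\log u_1+z_2\,d\log u_2+u_1u_2\,\gamma ,$$
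where $\gamma$ is a 1-form on $F^\circ$, and $z_j$ is $u_1u_2$ times a function of $y$. The $z_j$ are not both zero, since $d\alpha$ is nondegenerate. The fields $u_j\partial_{u_j}$ are determined by the $\mathbf C^*$-action and by $E_1,E_2$. So the $z_j$ are $G$-invariant rational functions of degree 2.

The variety $M$ has odd dimension $2n-1$, so it is not contained in the nilpotent cone. Hence there is a nonzero homogeneous $q\in R^G$ of some degree $2k>0$. General $G$-orbits in $V$ have dimension $2n-1$, so $G\times\mathbf C^*$ has a dense orbit, and $z_j^k/q$ is constant. By normality $z_j\in R_2^G=\mathfrak a$. Thus $r=1$ and $(*)$ holds.

By 3.3 and 3.4, $V=Y(b)$ with $b$ satisfying (†), and the roots of $G$ span a lattice of rank $n-1\ge1$. We have $f_\chi f_{-\chi}=\prod b_i^{|\chi(b_i)|}$, and nonconstant homogeneous functions have degree at least 2. So the roots are the $\chi$ with $\sum|\chi(b_i)|=2$. They correspond to the $K$-invariant quadratic monomials other than the $x_iy_i$. A root vanishes on at least $N-2$ of the $b_i$, so $N\le n+1$ by (†).

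Suppose that $N=n+1$. By (†), $K$ injects into the product of any two factors of $(\mathbf C^*)^N$, and its identity component acts nontrivially on every coordinate. A root comes from two factors on which the characters of $K$ agree up to sign. Such a character is injective, so $K=\mathbf C^*$ and the character has weight $\pm1$. Since the roots have rank $n-1$, the weights are $(1,\ldots,1,k)$ up to signs, with $k\ge2$. This is excluded by Lemma 1.4.

Hence $N=n$. By (†), $K=\mu_k$ acts with weights prime to $k$. Since the roots have rank $n-1$, we have $k\ge3$ and all the weights agree up to sign. After exchanging some $x_i$ with $y_i$ and changing the generator of $\mu_k$, they are all 1. Lemma 1.4 gives $k=3$. ∎
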